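\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\Can}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Hierarchies of entangled sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
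\subjclass[2020]{Primary 03E05, Secondary 03E17, 03E35, 06A05}
\keywords{entangled sets, cardinal characteristics, slaloms, Sacks model}

\begin{abstract}
Carroy, Levine and Notaro showed under $\mathsf{CH}$ that the degrees of entangledness are all distinct, and that homeomorphisms need not preserve them. Call a \emph{$\kappa$-hierarchy} a sequence of mutually homeomorphic, topologically homogeneous sets of reals exhibiting every degree of $\kappa$-entangledness. We obtain the following:
\begin{enumerate}
\item In $\mathsf{ZFC}$, there is a $\kappa$-hierarchy for some regular uncountable $\kappa$.
\item If some set of $\aleph_1$ reals is nonmeager or non-null, there is an $\aleph_1$-hierarchy.
\item If $\cof(\cN)=\cc$, there is a $\cc$-hierarchy. The degrees of $\cc$-entangledness are also distinct when $\cc$ is a limit cardinal.
\item In the Sacks model, every $(\cc,2)$-entangled set of reals is $\cc$-entangled, and so are its homeomorphic copies in $\mathbb R$.
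\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Martin's axiom does not imply that all $\aleph_1$-dense sets of reals are isomorphic. The paper of Abraham and Shelah proving this \cite{AS81} is also the origin of the following notion. Let $\kappa$ be an uncountable cardinal and $n>0$. A linear order $L$ of size at least $\kappa$ is \emph{$(\kappa,n)$-entangled} if, whenever $F$ is a family of $\kappa$ pairwise disjoint injective $n$-tuples from $L$ and $t\in{}^n2$, there are distinct $a,b\in F$ such that $a_i<b_i$ exactly when $t_i=0$. It is \emph{$\kappa$-entangled} if this holds for all $n$. One omits $\kappa$ when $\kappa=\aleph_1$.

There are always $\cc$-entangled and $\cf(\cc)$-entangled sets of reals, where $\cc=2^{\aleph_0}$ \cite{Tod85,BS85}. At $\aleph_1$ some hypothesis is needed, since the Open Graph Axiom rules out even $2$-entangled sets of reals \cite{Tod89}.

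Carroy, Levine and Notaro \cite[Theorem 3.1]{CLN25} proved that if $\cov(\cM)=\cc$, then for each $n>1$ some set of reals is $(\cc,n)$-entangled and not $(\cc,n+1)$-entangled. They also proved that if $\mathfrak{hm}=\cc$, then $\cc$-entangledness is not a topological property. Both hypotheses follow from $\mathsf{CH}$. Since then, Cruz Chapital \cite{Cru25} has shown that there may be $n$-entangled sets and no $(n+1)$-entangled ones. Inamdar and Rinot \cite{IR} have constructed entangled orders from colorings of trees. As an application of a more general result, which answers a question of \cite{CLN25}, they separate $n$- from $(n+1)$-entangledness using a strongly Luzin set.

Three questions guide this paper.
\begin{enumerate}
\item Does $\mathsf{ZFC}$ alone provide sets of reals separating the degrees of $\kappa$-entangledness, for some uncountable $\kappa$?
\item What is needed when $\kappa=\aleph_1$, and when $\kappa=\cc$?
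\item Can an entangled set be topologically homogeneous? Under $\mathsf{CH}$, this is \cite[Question 4.6]{CLN25}.
\end{enumerate}

To treat them together, define a \emph{$\kappa$-hierarchy} to be a sequence $\langle E_n\mid 1\le n\le\omega\rangle$ of sets of reals of size $\kappa$ such that:
\begin{itemize}
\item for $n<\omega$, $E_n$ is $(\kappa,n)$-entangled and not $(\kappa,n+1)$-entangled;
\item $E_\omega$ is $\kappa$-entangled;
\item the $E_n$ are mutually homeomorphic and topologically homogeneous, and their nonempty relatively open subsets have size $\kappa$.
\end{itemize}
An $\aleph_1$-hierarchy witnesses the conclusions of both Theorems 1 and 2 of \cite{CLN25}, and gives a positive answer to (3). Our first result has no hypothesis.

\begin{maintheorem}\label{main:zfc}
There is a cardinal $\ww$ of uncountable cofinality, with $\cov(\cN)\le\ww\le\non(\cM)$, such that a $\kappa$-hierarchy exists for $\kappa=\ww$ and for $\kappa=\cf(\ww)$.
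\end{maintheorem}

In particular, $\non(\cM)=\aleph_1$ yields an $\aleph_1$-hierarchy. A second construction does more at $\aleph_1$. Let $\cE$ be the $\sigma$-ideal generated by the closed null sets, so that $\non(\cE)\le\min\{\non(\cM),\non(\cN)\}$.

\begin{maintheorem}\label{main:one}
If $\non(\cE)=\aleph_1$, then there is an $\aleph_1$-hierarchy.
\end{maintheorem}

Any Luzin set gives $\non(\cM)=\aleph_1$, so Theorem~\ref{main:one} contains the application from \cite{IR} quoted above. It also applies in the random model, where there are no Luzin sets. Our comparison with \cite{IR} is confined to that application, as stated in their abstract.

At the continuum, $\cov(\cM)$ can be replaced by the largest cardinal in Cicho\'n's diagram.

\begin{maintheorem}\label{main:c}
Let $\kappa$ be $\cc$ or $\cf(\cc)$.
\begin{enumerate}
\item If $\cof(\cN)=\cc$, then there is a $\kappa$-hierarchy.
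\item If $\cc$ is a limit cardinal, then for every $n>0$ there is a $(\kappa,n)$-entangled set of reals which is not $(\kappa,n+1)$-entangled.
\end{enumerate}
\end{maintheorem}

Thus $\cf(\cc)=\omega_1$, the classical hypothesis for the existence of an entangled set, already separates all the degrees. Our last result shows that Theorem~\ref{main:zfc} cannot be proved with $\cc$ in place of $\ww$. It also shows that the hypotheses of \cite[Theorems 3.1 and 4.1]{CLN25} cannot simply be deleted (compare Questions 3.4 and 4.5 there).

\begin{maintheorem}\label{main:sacks}
In the Sacks model, every set of reals homeomorphic to a $(\cc,2)$-entangled set of reals is $\cc$-entangled.
\end{maintheorem}

All our constructions color the levels of the binary tree and produce a set of branches whose tuples split at levels of any prescribed color. Reversing the order at suitable nodes then gives each degree of entangledness. This develops the use of the parity coloring in \cite[\S4]{CLN25}. Continuous colorings were linked to cardinal characteristics by Moore \cite{Moo00} and Geschke \cite{Ges06}, whose work is a one-dimensional precursor of ours. The main new step, in Theorem~\ref{main:zfc}, is to minimize a slalom covering number over all scales. At a minimizing scale, the number of guesses needed to capture every potential counterexample is exactly the length for which a diagonalization against them can continue.

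Section~\ref{sec:prel} contains the criterion for the existence of a hierarchy. Theorems \ref{main:zfc}--\ref{main:sacks} are proved in Sections \ref{sec:zfc}--\ref{sec:sacks}, respectively.

\subsection*{Notation}
We write $\cM$ and $\cN$ for the meager and null ideals, and follow \cite{BJ95,Bla10} for cardinal characteristics. Let $\Can={}^\omega2$, ordered lexicographically, with coordinatewise addition modulo $2$. We identify $\Can$, as an ordered topological space, with the middle-thirds Cantor set. For distinct binary sequences $x,y$ of the same length, $\Delta(x,y)$ is the first place where they differ. For $s\in{}^{<\omega}2$, $[s]$ is the set of extensions of $s$ in $\Can$. If $K$ is a set of $(m+1)$-tuples and $u$ is an $m$-tuple, then $K_u=\{y\mid u\cat\langle y\rangle\in K\}$.

\section{Preliminaries}\label{sec:prel}

Given a coloring $\chi:\omega\to\omega$ and $x,y\in\Can$, write
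\[
x<_jy\quad\text{if}\quad x<y\text{ and }\chi(\Delta(x,y))=j .
\]
Each $<_j$ is an open subset of $\Can^2$.

Let $\lambda$ be an infinite cardinal and $X=\langle x_\alpha\mid\alpha<\lambda\rangle$ an injective sequence in $\Can$. A family of $m$-tuples from $X$ is \emph{unbounded} if, for each $\xi<\lambda$, it has a member all of whose entries have index at least $\xi$. If an unbounded family is split into fewer than $\cf(\lambda)$ pieces, one piece is unbounded.

\begin{definition}
$X$ is \emph{colorful} for $\chi$ if for every $m>0$, every unbounded family $F$ of injective $m$-tuples from $X$, and every $j\in\omega$, there are $a,b\in F$ with $a_i<_jb_i$ for all $i<m$.
\end{definition}

This is a colored form of the increasing sets of \cite{AS81}. After splitting $F$ into finitely many pieces and permuting coordinates, it is enough to consider tuples whose indices increase.

\begin{lemma}\label{lem:cf}
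If there is a colorful sequence of length $\lambda$, then there is one of length $\cf(\lambda)$, and $\cf(\lambda)>\omega$.
\end{lemma}
\begin{proof}
A cofinal subsequence of length $\cf(\lambda)$ is colorful. No sequence of length $\omega$ is colorful: by Ramsey's theorem it has an infinite subset on whose pairs $\chi\circ\Delta$ is always $0$ or never $0$.
\end{proof}

For $\varepsilon:{}^{<\omega}2\to2$, define $\varphi_\varepsilon:\Can\to\Can$ by $\varphi_\varepsilon(x)(\ell)=x(\ell)+\varepsilon(x\res\ell)$. This is a bijection preserving $\Delta$, hence a homeomorphism. For $x<y$ we have
\begin{equation}\label{eq:flip}
\varphi_\varepsilon(x)<\varphi_\varepsilon(y)\iff\varepsilon(x\res\Delta(x,y))=0 .
\end{equation}
For each $0<n<\omega$, fix distinct $s_0,\dots,s_n\in{}^n2$. The dependence on $n$ is suppressed. Call $\varepsilon$ \emph{$n$-mixed} if, for every $w\in{}^{<\omega}2$, the map $i\mapsto\varepsilon(s_i\cat w)$ is not constant on $n+1$.

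\begin{lemma}\label{lem:mixed}
Suppose $\varepsilon$ is $n$-mixed, $U\subseteq\Can$ has size $\kappa$, and $E\subseteq\Can$ contains $s_i\cat u$ for all $i\le n$ and $u\in U$. Then $\varphi_\varepsilon[E]$ is not $(\kappa,n+1)$-entangled.
\end{lemma}
\begin{proof}
The tuples $\langle\varphi_\varepsilon(s_i\cat u)\mid i\le n\rangle$, for $u\in U$, are injective and pairwise disjoint. Let $u<v$ have longest common initial segment $w$. By \eqref{eq:flip}, $\varphi_\varepsilon(s_i\cat u)<\varphi_\varepsilon(s_i\cat v)$ if and only if $\varepsilon(s_i\cat w)=0$. This holds for some $i$ and fails for another, so no two of the tuples realize a constant $t$.
\end{proof}

The following criterion is used in all three constructions.

\begin{proposition}\label{prop:crit}
If there is a colorful sequence of length $\kappa$, then there is a $\kappa$-hierarchy.
\end{proposition}
\begin{proof}
Let $X$ be colorful for $\chi$. Let $Q\subseteq\Can$ be the set of eventually zero sequences, and let $E=\{x+d\mid x\in X,\ d\in Q\}$. Then $E$ is closed under finite changes, and $|E\cap[s]|=\kappa$ for every $s$.

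To see that $E$ is homogeneous, fix $x,y\in E$. Let $d_\ell\in Q$ agree with $x+y$ on $\ell+1$ and vanish elsewhere. Put $h(x)=y$, and $h(z)=z+d_{\Delta(z,x)}$ for $z\ne x$. For each $\ell$, the map $h$ translates $\{z\mid\Delta(z,x)=\ell\}$ onto $\{z\mid\Delta(z,y)=\ell\}$. So $h$ is a bijection of $\Can$ preserving $\Delta$, and $h[E]=E$.

It remains to find, for each $1\le n\le\omega$, an $\varepsilon$ such that $E_n=\varphi_\varepsilon[E]$ has the required degree. Fix $n$. If $n=\omega$, call every map $\theta:{}^r2\to2$, with $r\in\omega$, \emph{admissible}. If $n<\omega$, call it admissible if $r\ge n$ and $i\mapsto\theta(s_i\cat w)$ is nonconstant for every $w\in{}^{r-n}2$. In the finite case the sets $\{s_i\cat w\mid i\le n\}$ are pairwise disjoint and have $n+1$ elements. Hence, for $r\ge n$, any values prescribed at no more than $n$ points of ${}^r2$ extend to an admissible map.

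Enumerate the admissible maps as $\theta_j:{}^{r_j}2\to2$, $j\in\omega$. Set
\[
\varepsilon(s)=\theta_j(s\res r_j)\qquad\text{if }j=\chi(|s|)\text{ and }r_j\le|s| .
\]
For the remaining $s$, let $\varepsilon(s)=1$ if $n<\omega$ and $s_0\subseteq s$, and let $\varepsilon(s)=0$ otherwise. If $n<\omega$, then $\varepsilon$ is $n$-mixed. By Lemma~\ref{lem:mixed}, applied to $U=\{u\mid s_0\cat u\in E\}$, the set $E_n$ is not $(\kappa,n+1)$-entangled.

\begin{claim}
$E_n$ is $(\kappa,m)$-entangled for every finite $m$ with $0<m\le n$.
\end{claim}
\begin{proof}
Let $F$ be a family of $\kappa$ pairwise disjoint injective $m$-tuples from $E$, and let $t\in{}^m2$. Write each $e\in F$ as
\[
e_i=a^e_{\pi(i)}+d_i\qquad(i<m),
\]
where $a^e$ is an injective $k$-tuple from $X$, $\pi:m\to k$ is onto, and $d_i\in Q$. Choose $r$, with $r\ge n$ if $n$ is finite, such that the $d_i$ vanish from $r$ on and the $v_i=e_i\res r$ are distinct. As $\cf(\kappa)>\omega$, we may assume that $k,\pi,r$, the $d_i$ and the $v_i$ do not depend on $e$.

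By disjointness, a point of $X$ occurs in $a^e$ for at most $m$ many $e\in F$. So $\{a^e\mid e\in F\}$ is unbounded. Take $j$ with $r_j=r$ and $\theta_j(v_i)=t_i$ for all $i<m$. There are $e,e'\in F$ with $a^e_l<_ja^{e'}_l$ for all $l<k$.

Fix $i<m$. Both $e_i$ and $e'_i$ extend $v_i$, so $\Delta(e_i,e'_i)\ge r$. Since $d_i$ vanishes from $r$ on, $e_i<_je'_i$. Therefore $\varepsilon(e_i\res\Delta(e_i,e'_i))=\theta_j(v_i)=t_i$. By \eqref{eq:flip}, the images of $e$ and $e'$ under $\varphi_\varepsilon$ realize $t$.
\end{proof}
All the $E_n$ are homeomorphic to $E$, so they form a $\kappa$-hierarchy.
\end{proof}

\section{A hierarchy in $\mathsf{ZFC}$}\label{sec:zfc}

A \emph{slalom of width $h$} is a sequence $S$ of finite sets with $|S(\ell)|\le h(\ell)$ for all large $\ell$. A sequence $y$ \emph{escapes} $S$ if $y(\ell)\notin S(\ell)$ for all large $\ell$. Both notions ignore finitely many terms, so we allow sequences defined only on a final segment of $\omega$.

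Let $T(0)=1$ and $T(k+1)=2^{T(k)}$. A \emph{frame} is a pair $(p,q)$ of sequences of natural numbers such that $p(\ell)<q(\ell)\le p(\ell+1)$ for all large $\ell$, and $q(\ell)-p(\ell)\to\infty$. Let $\ww(p,q)$ be the least size of a family of slaloms of width $T\circ p$ such that no element of $\prod_\ell T(q(\ell))$ escapes them all. This is one of the cardinals $c^\exists_{f,g}$ of Kellner and Shelah \cite{KS09}. Define
\[
\ww=\min\{\ww(p,q)\mid(p,q)\text{ is a frame}\}.
\]
Theorem~\ref{main:zfc} follows from the next theorem, Lemmas \ref{lem:cf} and \ref{lem:w}(3), and Proposition~\ref{prop:crit}.

\begin{theorem}\label{thm:zfc}
There is a colorful sequence of length $\ww$.
\end{theorem}

\begin{lemma}\label{lem:w}
Let $(p,q)$ be a frame, and let the $B_\ell$ be nonempty finite sets.
\begin{enumerate}
\item If $|B_\ell|\le T(q(\ell))$ for large $\ell$, there is a family of at most $\ww(p,q)$ slaloms $S$ of width $T\circ p$, with $S(\ell)\subseteq B_\ell$, such that no element of $\prod_\ell B_\ell$ escapes them all.
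\item If $|B_\ell|\ge T(q(\ell))$ for large $\ell$, then any fewer than $\ww$ slaloms of width $T\circ p$ are all escaped by one element of $\prod_\ell B_\ell$.
\item $\cov(\cN)\le\ww\le\non(\cM)$. In particular, $\ww$ is uncountable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), pull the slaloms back along injections between $B_\ell$ and $T(q(\ell))$, and use $\ww\le\ww(p,q)$ in (2).

For (3), note that $\sum_\ell T(p(\ell))/T(q(\ell))<\infty$. By the Borel--Cantelli lemma, almost every point of $\prod_\ell T(q(\ell))$ escapes a given slalom of width $T\circ p$. Hence $\cov(\cN)\le\ww(p,q)$. If $Y$ is a nonmeager subset of this product, then each point of the product agrees infinitely often with some $y\in Y$. So no point escapes all the slaloms $\ell\mapsto\{y(\ell)\}$ with $y\in Y$, and $\ww(p,q)\le\non(\cM)$.
\end{proof}

The next lemma is a finite version of Todor\v cevi\'c's argument by sections \cite{Tod85}. It says that if a set of tuples omits a splitting pattern, then each of its members has an entry that can be predicted from the preceding ones.

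\begin{lemma}\label{lem:finite}
Let $L\in\omega$, and let $J_0,\dots,J_{m-1}\subseteq L$ be nonempty intervals with $\max J_{i+1}<\min J_i$. Suppose that $R\subseteq({}^L2)^m$ contains no $a,b$ such that $a_i<b_i$ and $\Delta(a_i,b_i)\in J_i$ for all $i<m$. Then there are sets $S_i(u)\subseteq{}^{J_i}2$, for $i<m$ and $u\in({}^L2)^i$, such that:
\begin{enumerate}
\item $|S_i(u)|\le2^{(m-i)\min J_i}$;
\item for every $a\in R$ there is $i<m$ with $a_i\res J_i\in S_i(\langle a_0,\dots,a_{i-1}\rangle)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m\ge1$. For a binary string $s$ with $|s|\in J_{m-1}$, let $R^s$ be the set of $u\in({}^L2)^{m-1}$ such that $R_u$ contains extensions of both $s\cat0$ and $s\cat1$.

If $u$ belongs to no $R^s$, put $S_{m-1}(u)=\{y\res J_{m-1}\mid y\in R_u\}$. For $y\in R_u$, the restriction $y\res J_{m-1}$ is then determined by $y\res\min J_{m-1}$, so (1) holds for this set. For the other $u$, put $S_{m-1}(u)=\emptyset$. If $m=1$, all the $R^s$ are empty by hypothesis, and we are done.

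If $m>1$, each $R^s$ satisfies the hypothesis for $J_0,\dots,J_{m-2}$. Indeed, a forbidden pair in $R^s$ extends to a forbidden pair in $R$, by adding last entries above $s\cat0$ and $s\cat1$, respectively. Let $S^s_i(u)$ be given by the induction hypothesis, and put $S_i(u)=\bigcup_sS_i^s(u)$ for $i<m-1$. There are fewer than $2^{\max J_{m-1}+1}\le2^{\min J_i}$ strings $s$, which gives (1). Finally, let $a\in R$. If $\langle a_0,\dots,a_{m-2}\rangle$ lies in some $R^s$, then (2) holds with some $i<m-1$. Otherwise it holds with $i=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Fix a frame with $\ww(p,q)=\ww$. After discarding finitely many terms and reindexing, we have $p(\ell)+4\le q(\ell)\le p(\ell+1)$ for all $\ell\in\omega$. Put $w(\ell)=\lfloor\sqrt{q(\ell)-p(\ell)-3}\rfloor$, which tends to infinity, and
\begin{align*}
L(\ell,k)&=T(p(\ell)+kw(\ell))&&(k\le w(\ell)),\\
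J(\ell,k)&=[L(\ell,k),L(\ell,k+1))&&(k<w(\ell)).
\end{align*}
Let $L_\ell=L(\ell,w(\ell))$, so that $L_\ell\le T(q(\ell)-3)$. The intervals $J(\ell,k)$ are pairwise disjoint. Fix $\rho:\omega\to\omega$ taking every value infinitely often. Let $\chi$ take the value $\rho(k)$ on each $J(\ell,k)$, and the value $0$ elsewhere.

For each $k$, the sequences $p_k=p+kw+2$ and $q_k=p+(k+1)w$ form a frame. For fixed $k,m$ and all large $\ell$ we have
\begin{align}
2^{2^{mL_\ell}}&\le2^{2^{2^{L_\ell}}}\le T(q(\ell)),\label{eq:codes}\\
2^{|J(\ell,k)|}&\ge2^{L(\ell,k+1)/2}\ge L(\ell,k+1)=T(q_k(\ell)),\label{eq:room}\\
T(p(\ell))\cdot2^{mL(\ell,k)}&\le L(\ell,k)\cdot 2^{mL(\ell,k)}\le2^{2^{L(\ell,k)}}=T(p_k(\ell)).\label{eq:width}
\end{align}

Let $B^m_\ell$ be the power set of $({}^{L_\ell}2)^m$. By \eqref{eq:codes} and Lemma~\ref{lem:w}(1), for each $m>0$ there are slaloms $\Sigma^m_\xi$ ($\xi<\ww$) of width $T\circ p$, with $\Sigma^m_\xi(\ell)\subseteq B^m_\ell$, such that no element of $\prod_\ell B^m_\ell$ escapes them all.

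Suppose that $\vec k=\langle k_0,\dots,k_{m-1}\rangle$ is strictly decreasing, $w(\ell)>k_0$, and $R\in B^m_\ell$. If $R$ and the intervals $J(\ell,k_i)$ satisfy the hypothesis of Lemma~\ref{lem:finite}, fix sets $S_i(\ell,\vec k,R,u)$ as in its conclusion. Otherwise let these sets be empty.

We define $x_\alpha$ by recursion on $\alpha<\ww$. For each $k$, consider the slaloms $\ell\mapsto\{x_\beta\res J(\ell,k)\}$ for $\beta<\alpha$, together with all the slaloms
\begin{equation}\label{eq:slalom}
\ell\longmapsto\bigcup_{R\in\Sigma^m_\xi(\ell)}S_i\big(\ell,\vec k,R,\langle x_{\beta_0}\res L_\ell,\dots,x_{\beta_{i-1}}\res L_\ell\rangle\big).
\end{equation}
Here $\xi\le\alpha$, $i<m<\omega$, $\vec k$ is a strictly decreasing $m$-tuple with $k_i=k$, and $\beta_0,\dots,\beta_{i-1}<\alpha$. There are at most $|\alpha|+\aleph_0<\ww$ of these slaloms. By \eqref{eq:width}, they have width $T\circ p_k$. By \eqref{eq:room} and Lemma~\ref{lem:w}(2) for the frame $(p_k,q_k)$, we can define $x_\alpha$ on $\bigcup_\ell J(\ell,k)$ so that $\ell\mapsto x_\alpha\res J(\ell,k)$ escapes all of them. This is where the minimality of $\ww$ is used. Different $k$ concern disjoint sets of coordinates, so we can do this for all $k$ at once. Let $x_\alpha$ vanish elsewhere. The resulting sequence is injective.

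\begin{claim}
$\langle x_\alpha\mid\alpha<\ww\rangle$ is colorful for $\chi$.
\end{claim}
\begin{proof}
Suppose that $F$ is an unbounded family of $m$-tuples with increasing indices, and that no $a,b\in F$ satisfy $a_i<_jb_i$ for all $i$. Choose $k_0>\dots>k_{m-1}$ with $\rho(k_i)=j$. Let
\[
R_\ell=\{\langle a_i\res L_\ell\mid i<m\rangle\mid a\in F\}\in B^m_\ell .
\]
Whenever $w(\ell)>k_0$, the set $R_\ell$ satisfies the hypothesis of Lemma~\ref{lem:finite} for the intervals $J(\ell,k_i)$. Fix $\xi$ such that $R_\ell\in\Sigma^m_\xi(\ell)$ for infinitely many $\ell$, and fix $a\in F$ with all indices at least $\xi$.

For each $i<m$, the sequence $\ell\mapsto a_i\res J(\ell,k_i)$ escapes the slalom \eqref{eq:slalom} determined by $\xi,i,m,\vec k$ and $a_0,\dots,a_{i-1}$. So there is an $\ell$ with $w(\ell)>k_0$ and $R_\ell\in\Sigma^m_\xi(\ell)$ such that
\[
a_i\res J(\ell,k_i)\notin S_i\big(\ell,\vec k,R_\ell,\langle a_0\res L_\ell,\dots,a_{i-1}\res L_\ell\rangle\big)\qquad\text{for all }i<m .
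\]
This contradicts Lemma~\ref{lem:finite}(2).
\end{proof}
The theorem follows.
\end{proof}

\begin{remark}
In an extension of a model of $\mathsf{CH}$ with the Laver property, the ground model slaloms witness $\ww=\aleph_1$. So there is an $\aleph_1$-hierarchy in the Mathias model, although $\non(\cM)=\non(\cN)=\aleph_2$ there.
\end{remark}

\section{Hierarchies of size $\aleph_1$}\label{sec:one}

By Proposition~\ref{prop:crit}, Theorem~\ref{main:one} reduces to the statement below. In its proof, finitely many given terms of the sequence are made to copy the same earlier real. The device used for this, enumerations of the countable ordinals steered by distinct reals, is familiar from Todor\v cevi\'c's work on strong colorings (see \cite{Tod89}).

\begin{theorem}
If $\non(\cE)=\aleph_1$, then there is a colorful sequence of length $\omega_1$.
\end{theorem}
\begin{proof}
Fix a set $\{y_\beta\mid\beta<\omega_1\}\subseteq\Can$ not in $\cE$. Fix also distinct $z_\alpha\in\Can$ and surjections $e_\alpha:\omega\to\alpha+1$, for $\alpha<\omega_1$. Partition $\omega$ into consecutive intervals $J_\ell=[u_\ell,u_{\ell+1})$ with $|J_\ell|=\ell u_\ell+1$.

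Let $\langle(j_\ell,\theta_\ell)\mid\ell\in\omega\rangle$ list, each infinitely often, all pairs $(j,\theta)$ such that $j\in\omega$ and $\theta:{}^r2\to\omega$ for some $r\in\omega$. Write ${}^{r_\ell}2$ for the domain of $\theta_\ell$. Let $\chi$ take the value $j_\ell$ on $J_\ell$, and define $x_\alpha$ by
\[
x_\alpha\res J_\ell=y_\beta\res J_\ell,\qquad\text{where }\beta=e_\alpha(\theta_\ell(z_\alpha\res r_\ell)).
\]

\begin{claim}
Let $F$ be a family of injective $m$-tuples of countable ordinals whose least entries are unbounded in $\omega_1$, and let $j\in\omega$. Then there are $\sigma,\tau\in F$ with $x_{\sigma_i}<_jx_{\tau_i}$ for all $i<m$.
\end{claim}
\begin{proof}
Suppose not. Let $S(\ell)$ be the set of $v\in{}^{J_\ell}2$ for which some $\sigma\in F$ satisfies $x_{\sigma_i}\res J_\ell=v$ for all $i<m$. Assume $j_\ell=j$. If $\sigma$ and $\tau$ witness that $v<v'$ belong to $S(\ell)$, then we cannot have $x_{\sigma_i}\res u_\ell=x_{\tau_i}\res u_\ell$ for all $i$, since this would give $x_{\sigma_i}<_jx_{\tau_i}$ for all $i$. Hence $|S(\ell)|\le2^{mu_\ell}$, which is at most half of $2^{|J_\ell|}$ once $\ell\ge m$. It follows that each of the countably many closed sets
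\[
K_\theta=\{y\in\Can\mid y\res J_\ell\in S(\ell)\text{ whenever }(j_\ell,\theta_\ell)=(j,\theta)\}
\]
is null.

Given $\beta<\omega_1$, take $\sigma\in F$ with all entries at least $\beta$. Choose $r$ such that the $z_{\sigma_i}\res r$ are distinct, and then $\theta:{}^r2\to\omega$ such that $e_{\sigma_i}(\theta(z_{\sigma_i}\res r))=\beta$ for all $i<m$. Then $\sigma$ witnesses $y_\beta\in K_\theta$. So $\{y_\beta\mid\beta<\omega_1\}\in\cE$, a contradiction.
\end{proof}
The case $m=1$ shows that $\alpha\mapsto x_\alpha$ is countable-to-one. It therefore has an injective subsequence of length $\omega_1$, and by the claim this subsequence is colorful.
\end{proof}

\begin{question}
Does $\mathfrak b=\aleph_1$ imply that there is an $\aleph_1$-hierarchy?
\end{question}

\section{Separating the degrees at the continuum}\label{sec:c}

Here we prove Theorem~\ref{main:c}. Given $\chi$, call $Y\subseteq\Can$ \emph{$j$-thin} if it contains no $x,y$ with $x<_jy$. Call it \emph{thin} if it is $j$-thin for some $j$ in the range of $\chi$. The first lemma adapts the diagonalization of \cite{Tod85}, as presented in \cite[\S2 and \S4]{CLN25}.

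\begin{lemma}\label{lem:diag}
Suppose that $\Can$ is not a union of fewer than $\cc$ thin sets. Then there is an injective sequence $X$ of length $\cc$ with the following property. For every unbounded family $F$ of injective $m$-tuples from $X$, and all $j_0,\dots,j_{m-1}$ in the range of $\chi$, there are $a,b\in F$ with $a_i<_{j_i}b_i$ for all $i<m$.
\end{lemma}
\begin{proof}
List the closed subsets of the spaces $\Can^m$, $m>0$, as $\langle K^\xi\mid\xi<\cc\rangle$. Choose $x_\alpha$ different from all earlier $x_\beta$, and outside every thin set of the form $(K^\xi)_u$, where $\xi\le\alpha$ and $u$ is a possibly empty tuple of earlier $x_\beta$. This is possible because singletons are thin.

We verify the property by induction on $m$. As the relations $<_j$ are open, it suffices to find the required pair in the closure $K=K^\xi$ of $F$. If $m=1$, then $K$ contains some $x_\alpha$ with $\alpha\ge\xi$. So $K$ is not $j_0$-thin, as required.

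Now let $F$ consist of $(m+1)$-tuples. We may assume that their indices are increasing and at least $\xi$. For $a\in F$ we have $a_m\in K_{a\res m}$, so this section is not $j_m$-thin. Hence it meets both $[s\cat0]$ and $[s\cat1]$ for some $s$ with $\chi(|s|)=j_m$. Since $\cf(\cc)>\omega$, one $s$ works for an unbounded $F'\subseteq F$. By the induction hypothesis, there are $a,b\in F'$ with $a_i<_{j_i}b_i$ for all $i<m$. Replace $a_m$ by a point of $K_{a\res m}\cap[s\cat0]$, and $b_m$ by a point of $K_{b\res m}\cap[s\cat1]$. This gives the required pair in $K$.
\end{proof}

The next lemma extends Geschke's inequality $\cof(\cN)\le\mathfrak{hm}$ \cite{Ges06} from two colors to infinitely many. We use Bartoszy\'nski's characterization of $\cof(\cN)$ (see \cite[\S2.3]{BJ95} and \cite[\S5]{Bla10}) in the following form. If $h\to\infty$, then for any fewer than $\cof(\cN)$ slaloms of width $h$ there is $f\in{}^\omega\omega$ such that, for each of these slaloms $S$, we have $f(n)\notin S(n)$ for infinitely many $n$.

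\begin{lemma}\label{lem:cof}
If $\chi$ takes every value in $\omega$ infinitely often, then $\Can$ is not a union of fewer than $\cof(\cN)$ thin sets.
\end{lemma}
\begin{proof}
We code each sequence $\vec f=\langle f_j\mid j\in\omega\rangle$ in ${}^\omega\omega$ by a point of $\Can$. Let $D_j(n)$ be the word over the alphabet $\omega\times2$ consisting of $f_j(n)$ copies of $(j,0)$ followed by one $(j,1)$. Define infinite words $W_j=W_j^{\vec f}$ by
\[
W_j=D_j(0)\cat\langle W_{j+1}(0)\rangle\cat D_j(1)\cat\langle W_{j+1}(1)\rangle\cat\cdots .
\]
The letter $W_{j+1}(n)$ is placed in $W_j$ at a position greater than $n$. So this is a legitimate recursion on positions, simultaneous in $j$. By induction on $n$, the first component of $W_j(n)$ lies between $j$ and $j+n$. Thus, for fixed $j$, there are at most $h(n)=2^nn!$ possibilities for $W_{j+1}\res n$ as $\vec f$ varies.

Write $W_0(n)=(i_n,d_n)$. Let $\ell_n$ be the least $\ell$ above $\ell_0,\dots,\ell_{n-1}$ with $\chi(\ell)=i_n$. Define $x_{\vec f}\in\Can$ to have the value $d_n$ at $\ell_n$ and to vanish elsewhere.

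\begin{claim}
Suppose $\vec f\res j=\vec g\res j$, $W^{\vec f}_{j+1}\res n=W^{\vec g}_{j+1}\res n$ and $f_j(n)\ne g_j(n)$. Then $x_{\vec f}\ne x_{\vec g}$ and $\chi(\Delta(x_{\vec f},x_{\vec g}))=j$.
\end{claim}
\begin{proof}
Let $n'\le n$ be least with $f_j(n')\ne g_j(n')$. The words $W_j^{\vec f}$ and $W_j^{\vec g}$ agree up to the start of their blocks $D_j(n')$. At their first difference, one therefore has the letter $(j,0)$ and the other $(j,1)$. Since $f_i=g_i$ for $i<j$, the same is true successively of the words with index $j-1,\dots,0$. These two letters are written at the same level, of color $j$, and $x_{\vec f},x_{\vec g}$ agree below that level.
\end{proof}

Let $\mathcal Y$ be a family of fewer than $\cof(\cN)$ thin sets. We choose the $f_j$ recursively. Given $f_0,\dots,f_{j-1}$ and a $j$-thin $Y\in\mathcal Y$, let
\[
S_Y(n)=\{g_j(n)\mid\vec g\res j=\langle f_0,\dots,f_{j-1}\rangle\text{ and }x_{\vec g}\in Y\}.
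\]
For the $\vec g$ in this definition, the claim shows that $W^{\vec g}_{j+1}\res n$ determines $g_j(n)$. Hence $|S_Y(n)|\le h(n)$. Choose $f_j$ such that for every $j$-thin $Y\in\mathcal Y$ there is $n$ with $f_j(n)\notin S_Y(n)$. At the end, $x_{\vec f}$ belongs to no member of $\mathcal Y$.
\end{proof}

For finitely many colors we use Kuratowski's free set argument. The case $k=2$ is the inequality $\mathfrak{hm}^+\ge\cc$ of \cite{GKKS02}.

\begin{lemma}\label{lem:free}
Let $\chi(\ell)=\ell\bmod k$, and let $\mu$ be infinite. If $\Can$ is a union of $\mu$ thin sets, then $\cc<\mu^{+k}$.
\end{lemma}
\begin{proof}
Identify $x\in\Can$ with $(x^0,\dots,x^{k-1})\in\Can^k$, where $x^j(\ell)=x(k\ell+j)$. On a $j$-thin set, $x^j$ is a function of the other components.

If $\cc\ge\mu^{+k}$, take $Z_j\subseteq\Can$ of size $\mu^{+(j+1)}$ for $j<k$. Choose $x^{k-1},\dots,x^0$ in this order, with $x^j\in Z_j$, so that no $j$-thin member of the cover contains a point $(z_0,\dots,z_{j-1},x^j,\dots,x^{k-1})$ with $z_i\in Z_i$ for $i<j$. At step $j$ this excludes at most $\mu^{+j}$ values, so the choice is possible. The resulting $x$ is not covered.
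\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:c}]
(1) By Lemmas \ref{lem:cof} and \ref{lem:diag}, there is a colorful sequence of length $\cc$. Apply Lemma~\ref{lem:cf} and Proposition~\ref{prop:crit}.

(2) List the nonconstant maps from $n+1$ to $2$ as $\langle c_j\mid j<k\rangle$, and let $\chi(\ell)=\ell\bmod k$. Since $\cc$ is a limit cardinal, Lemma~\ref{lem:free} shows that Lemma~\ref{lem:diag} applies. Let $X$ be a cofinal subsequence of length $\kappa$ of the sequence it provides. Then $X$ has the same property. Put
\[
E=\{s_p\cat x\mid p\le n,\ x\in X\},\qquad\varepsilon(s_p\cat w)=c_{\chi(|w|)}(p),
\]
and let $\varepsilon$ vanish on all other strings. By Lemma~\ref{lem:mixed}, $\varphi_\varepsilon[E]$ is not $(\kappa,n+1)$-entangled.

Let $F$ be a family of $\kappa$ pairwise disjoint injective $n$-tuples from $E$, and let $t\in{}^n2$. After shrinking $F$, there are $p_i\le n$ and a surjection $\pi:n\to m$ such that every $e\in F$ has the form $e_i=s_{p_i}\cat a^e_{\pi(i)}$, with $a^e$ an injective $m$-tuple from $X$. Each point of $X$ occurs in $a^e$ for only finitely many $e$, so the $a^e$ form an unbounded family.

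For each $l<m$, the $p_i$ with $\pi(i)=l$ are distinct, and there are at most $n$ of them. So there is $j_l<k$ with $c_{j_l}(p_i)=t_i$ for all these $i$. Take $e,e'\in F$ with $a^e_l<_{j_l}a^{e'}_l$ for all $l<m$. By \eqref{eq:flip}, their images under $\varphi_\varepsilon$ realize $t$. Thus $\varphi_\varepsilon[E]$ is $(\kappa,n)$-entangled.
\end{proof}

The hypothesis of Theorem~\ref{main:c}(1) is weaker than that of \cite[Theorem 3.1]{CLN25}, but it implies the hypothesis $\mathfrak{hm}=\cc$ of \cite[Theorem 4.1]{CLN25}. This leaves the following open.

\begin{question}
Does $\mathfrak{hm}=\cc$ imply that there is a $\cc$-hierarchy?
\end{question}

\section{The degrees may collapse}\label{sec:sacks}

Geschke, Kojman, Kubi\'s and Schipperus \cite{GKKS02} (see also \cite{GGK04}) proved that the Sacks model satisfies the following statement.
\begin{itemize}
\item[(H)] $\cc=\aleph_2$, and for every Polish space $P$ and every continuous coloring $[P]^2\to2$, the space $P$ is a union of at most $\aleph_1$ homogeneous sets.
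\end{itemize}
Theorem~\ref{main:sacks} is therefore a consequence of the next result.

\begin{theorem}\label{thm:H}
Assume \textup{(H)}.
\begin{enumerate}
\item Every $(\cc,2)$-entangled set of reals is $\cc$-entangled.
\item Every set of reals homeomorphic to a $\cc$-entangled set of reals is $\cc$-entangled.
\end{enumerate}
\end{theorem}

Part (2) of the following lemma is from \cite{GKKS02}. We include its short proof.

\begin{lemma}\label{lem:H}
Assume \textup{(H)}.
\begin{enumerate}
\item If $P$ is Polish and $f,g:P\to\mathbb R$ are continuous injections, then $P$ is a union of at most $\aleph_1$ sets $Y$ such that $g\circ f^{-1}$ is strictly monotone on $f[Y]$.
\item There is a family $\mathcal G$ of at most $\aleph_1$ partial functions from $\Can$ to $\Can$, with closed graphs, such that for all $x,y\in\Can$ some $g\in\mathcal G$ satisfies $g(x)=y$ or $g(y)=x$.
\end{enumerate}
\end{lemma}
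\begin{proof}
For (1), color a pair according to whether $f$ and $g$ order it in the same way. This coloring is continuous. For (2), apply (H) to the parity of $\Delta$. The closure of a homogeneous set is thin for $\chi(\ell)=\ell\bmod2$. Under the identification of $\Can$ with $\Can^2$ from Lemma~\ref{lem:free}, it is the graph of a partial function or the reflection of one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
(1) Let $E$ be $(\cc,2)$-entangled. Deleting countably many points affects neither the hypothesis nor the conclusion. So, by mapping $\mathbb R$ increasingly onto $(0,1)$ and taking binary expansions, we may assume $E\subseteq\Can$.

Suppose that $E$ is $(\cc,m)$-entangled, where $m\ge2$. Let $F$ be a family of $\aleph_2$ pairwise disjoint injective $(m+1)$-tuples from $E$, and let $t\in{}^{m+1}2$. Every finite tournament has a Hamiltonian path. By Lemma~\ref{lem:H}(2), the entries of each $a\in F$ can therefore be listed so that each entry but the last is the image of the next under a member of $\mathcal G$. After shrinking $F$ and permuting the coordinates of $F$ and $t$, we have fixed $g_0,\dots,g_{m-1}\in\mathcal G$ with
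\begin{equation}\label{eq:chain}
z_i=g_i(z_{i+1})\qquad(i<m)
\end{equation}
for all $z\in F$. As the graphs are closed, \eqref{eq:chain} holds on the closure $K$ of $F$ in $\Can^{m+1}$.

For $s\in{}^{<\omega}2$, let $K^s$ be the set of $z\in K$ such that $K_{z\res m}$ meets both $[s\cat0]$ and $[s\cat1]$. By compactness, $K^s$ is closed. So $P=K\setminus\bigcup_sK^s$ is Polish.

\begin{claim}
$|F\cap P|\le\aleph_1$.
\end{claim}
\begin{proof}
By \eqref{eq:chain}, $z\mapsto z_m$ is injective on $K$, and $z_{m-1}$ determines $z\res m$. For $z\in P$ we have $K_{z\res m}=\{z_m\}$, so $z\mapsto z_{m-1}$ is injective on $P$. Apply Lemma~\ref{lem:H}(1) to these two maps. If $|F\cap P|=\aleph_2$, then $\aleph_2$ of the disjoint pairs $(a_{m-1},a_m)$, $a\in F$, lie on one strictly monotone function. This contradicts the $(\cc,2)$-entangledness of $E$.
\end{proof}

Hence $|F\cap K^s|=\aleph_2$ for some $s$. By $(\cc,m)$-entangledness, there are distinct $a,b\in F\cap K^s$ such that, for $i<m$, $a_i<b_i$ exactly when $t_i=0$. Replace $a_m$ by a point of $K_{a\res m}\cap[s\cat t_m]$, and $b_m$ by a point of $K_{b\res m}\cap[s\cat(1-t_m)]$. We obtain two points of $K$ that differ in every coordinate and realize $t$. This is an open condition, so two members of $F$ satisfy it. By induction, $E$ is $\cc$-entangled.

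(2) Let $h:B\to A$ be a homeomorphism, where $A$ is $\cc$-entangled. By Lavrentiev's theorem \cite[Theorem 3.9]{Kec95}, $h$ extends to a homeomorphism between $G_\delta$ sets of reals. By Lemma~\ref{lem:H}(1), $B$ is a union of at most $\aleph_1$ pieces on which $h$ is strictly monotone.

Let $F$ be a family of $\aleph_2$ pairwise disjoint injective $m$-tuples from $B$, and let $t\in{}^m2$. Shrink $F$ so that, for each $i$, all the $i$-th entries lie in one piece. Let $t'$ differ from $t$ exactly at those $i$ for which $h$ is decreasing on that piece. The images under $h$ of some two members of $F$ realize $t'$, and these two members realize $t$.
\end{proof}

\begin{question}
If there is an entangled set of reals, must there be a $2$-entangled set of reals which is not $3$-entangled?
\end{question}

\end{document}
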